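\documentclass[aps,prd,amssymb,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,mathrsfs,hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Interaction of the Hawking radiation of a Kerr-Newman black hole and a charged point mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the response rate of a particle with mass and electric charge, held at rest by a string on the symmetry axis of a Kerr-Newman black hole, to the photons and gravitons of the Hawking radiation. The two species mix when the hole is charged, and we treat this mixing exactly. The rate is found in closed form for all subextremal values of the spin and charge of the hole and for every position on the axis. The known rates for a mass and for a charge in Schwarzschild spacetime are special cases. The rate is finite and strictly positive, even for a particle that floats without a string, and it vanishes as the cube of the Hawking temperature in the extremal limit. Near the horizon it reproduces the Rindler rate with the infrared cutoff $(k_\perp^0)^2=24\pi/[A_H(2+Q^2/M^2)]$, where $A_H$, $Q$ and $M$ are the area, charge and mass of the hole. At large distances it agrees with the known low-frequency absorption probabilities of Kerr and near-extremal Reissner-Nordstr\"om black holes.
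\end{abstract}

\maketitle

\section{Introduction}

Quantum field theory in curved spacetime predicts that a black hole radiates at a temperature fixed by its surface gravity~\cite{hawking}. The occupation number of a bosonic mode of this radiation diverges at low frequency. For this reason a classical source at rest outside the hole, which can exchange no energy with the field, still absorbs and emits quanta at a nonzero rate. The same happens to a uniformly accelerated source in the thermal bath of the Unruh effect~\cite{unruh,hms92}. The rate is known in closed form for a scalar source~\cite{hms} and an electric charge~\cite{chm} in Schwarzschild spacetime, and for a scalar source in Reissner-Nordstr\"om spacetime~\cite{cm}.

The same low-frequency quanta cause the decoherence of superpositions near a horizon, discovered by Danielson, Satishchandran and Wald~\cite{dsw}. Gralla and Wei found the exact decoherence rate on the axis of a Kerr black hole for scalar and electromagnetic fields~\cite{gw}. Li treated an electromagnetic test field on a fixed Reissner-Nordstr\"om metric~\cite{li}, and Biggs and Trezzi treated the dipole photons of a distant near-extremal Reissner-Nordstr\"om black hole~\cite{bt}.

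Recently, Brito, Higuchi and Crispino obtained the response rate to gravitons of a point mass hanging on a string outside a Schwarzschild black hole~\cite{bhc}. They showed that it is finite, and that the size of the hole cuts off the infrared divergence of the corresponding rate in Rindler spacetime.

In this paper we extend their result to the whole subextremal Kerr-Newman family, with a particle on the axis that carries both mass and charge. If the hole is charged, gravitons and photons mix, and neither can be treated as a test field. Our main result is Eq.~\eqref{eq:main}. As far as we know, no published calculation of a response or decoherence rate includes this mixing at finite distance from the hole.

We define the rate, and take the low-frequency limit of the modes, by the prescription of Refs.~\cite{hms,chm,bhc}. We normalize the modes by their data on the horizon, as in Refs.~\cite{dsw,gw}. The stationary equations are decoupled by the classical Harrison transformation~\cite{ernst,exact}, which was recently applied to the tidal perturbations of Kerr-Newman black holes in Ref.~\cite{love} (see also Ref.~\cite{ckps}). Tidal solutions are regular at the horizon and grow at infinity, whereas those needed here are logarithmic at the horizon and decay at infinity. We show that their values on the axis are Cauchy integrals of their horizon data, so that the sum over modes becomes an elementary integral.

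In Sec.~\ref{sec:source} we construct the source. In Sec.~\ref{sec:pert} we reduce the stationary perturbation equations to Laplace's equation, find the low-frequency modes on the axis, and normalize them. In Sec.~\ref{sec:rate} we calculate the response rate and examine its limits. We conclude in Sec.~\ref{sec:remarks}. Three appendices contain steps deferred from the main text. We use the signature $(-,+,+,+)$ and Gaussian units with $G=c=\hbar=1$.

\section{Conserved source}
\label{sec:source}

The Kerr-Newman solution with mass $M$, angular momentum $Ma$ and charge $Q$ is
\begin{align}
\dd s^2&=-\frac{\Delta}{\Sigma}(\dd t-a\sin^2\!\theta\,\dd\phi)^2+\frac{\sin^2\!\theta}{\Sigma}\left[(r^2+a^2)\dd\phi-a\,\dd t\right]^2+\Sigma\left(\frac{\dd r^2}{\Delta}+\dd\theta^2\right),\\
A&=-\frac{Qr}{\Sigma}(\dd t-a\sin^2\!\theta\,\dd\phi),
\end{align}
where $\Delta=r^2-2Mr+a^2+Q^2$ and $\Sigma=r^2+a^2\cos^2\theta$. We define
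\begin{equation}
z=r-M,\qquad y=\cos\theta,\qquad b=\sqrt{M^2-Q^2},\qquad \sigma=\sqrt{b^2-a^2},
\end{equation}
so that $\Delta=z^2-\sigma^2$, and we assume $\sigma>0$. The horizon is at $r_+=M+\sigma$. Its area, surface gravity and angular velocity are
\begin{equation}
A_H=4\pi(r_+^2+a^2),\qquad \kappa=\frac{\sigma}{r_+^2+a^2},\qquad \Omega=\frac{a}{r_+^2+a^2}.
\end{equation}
We write $f=-g_{tt}$, which equals $\Delta/\Sigma$ on the axis.

A particle of mass $m_0$ and charge $e$ is placed at $\theta=0$, $r=r_0>r_+$. A subscript $0$ on a background function denotes its value there. The particle hangs on a string of tension $\mu$ that occupies the part $r>r_0$ of the axis. The action of this system is
\begin{equation}\label{eq:action}
S_{\rm m}=-m_0\int\dd\tau+e\int A_\nu\,\dd x^\nu-\mu\int\sqrt{-g^{(2)}}\,\dd t\,\dd r,
\end{equation}
where $g^{(2)}$ is the determinant of the metric on the world sheet. Its variations with respect to $g_{\mu\nu}$ and $A_\mu$ define $T^{\mu\nu}$ and $j^\mu$.

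The conservation law $\nabla_\mu T^{\mu\nu}=F^{\nu}{}_{\mu}j^\mu$ holds if $S_{\rm m}$ is stationary under displacements of the particle and string. For transverse displacements this follows from axial symmetry. Since $g^{(2)}=-1$, longitudinal displacements require $\mu$ to be the $r_0$-derivative of $m_0\sqrt{f_0}+eQr_0/\Sigma_0$. Thus
\begin{equation}\label{eq:tension}
\mu=m_0\varrho-eQ\,\frac{r_0^2-a^2}{\Sigma_0^2},\qquad
\varrho=\frac{M(r_0^2-a^2)-Q^2r_0}{\Sigma_0^2\sqrt{f_0}},
\end{equation}
where $\varrho$ is the proper acceleration of the particle. For $a=Q=e=0$ this is the source of Ref.~\cite{bhc}. The weak energy condition holds if $\mu\geq0$, but the calculation below applies to either sign of $\mu$.

\section{Perturbations of Kerr-Newman spacetime and their quantization}
\label{sec:pert}

The source is stationary and axisymmetric, so it couples only to axisymmetric modes in the limit of zero frequency. We first study the equations satisfied in this limit.

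\subsection{Stationary axisymmetric perturbations}

For a Killing vector $\xi$, define the complex one-forms
\begin{equation}\label{eq:forms}
\mathsf P_\xi=\iota_\xi(F+\ii\,{*F}),\qquad \mathsf G_\xi=\iota_\xi(\dd\xi+\ii\,{*\dd\xi}).
\end{equation}
The Ernst potentials of $\xi=\partial_t$ are defined by
\begin{equation}
\mathsf P_t=\dd\Phi,\qquad \mathsf G_t=\dd\mathcal E+2\bar\Phi\,\dd\Phi,\qquad \re\Phi=-A_t,\qquad \re\mathcal E+|\Phi|^2=f,
\end{equation}
with $\mathcal E\to1$ and $\Phi\to0$ at infinity. Let $\gamma_{ij}$ be $f$ times the metric on the space of orbits of $\partial_t$, and let $D_i$ be its covariant derivative. A dot denotes contraction with $\gamma^{ij}$, without complex conjugation. The Einstein-Maxwell equations are~\cite{ernst,exact}
\begin{equation}\label{eq:ernst}
fD^2\mathcal E=\mathsf G_t\cdot D\mathcal E,\qquad fD^2\Phi=\mathsf G_t\cdot D\Phi,\qquad
R_{ij}[\gamma]=2\re\left(\frac{\mathsf G_{ti}\bar{\mathsf G}_{tj}}{4f^2}-\frac{\mathsf P_{ti}\bar{\mathsf P}_{tj}}{f}\right).
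\end{equation}

We introduce new variables $Z$ and $\psi$ by
\begin{equation}\label{eq:variables}
\mathcal E=\frac{Z-M-Q\psi}{Z+M+Q\psi},\qquad \Phi=\frac{Q+M\psi}{Z+M+Q\psi}.
\end{equation}
With a suitable orientation, the background is $Z=z-\ii ay$, $\psi=0$. The potentials~\eqref{eq:variables} are the Harrison transform of $\mathcal E'=(Z-b)/(Z+b)$, $\Phi'=b\psi/(Z+b)$. This transformation preserves Eqs.~\eqref{eq:ernst} and leaves $\gamma_{ij}$ unchanged~\cite{ernst,exact}. Substituting $\mathcal E'$ and $\Phi'$ into those equations we find, to first order in $\psi$,
\begin{gather}
KD^2Z=2\bar Z\,DZ\cdot DZ,\qquad R_{ij}=\frac{2b^2}{K^2}\re(D_iZ\,D_j\bar Z),\label{eq:Z}\\
KD^2\psi=2\bar Z\,DZ\cdot D\psi,\label{eq:psi}
\end{gather}
where $K=|Z|^2-b^2$. On the background $K=\Delta-a^2(1-y^2)=f\Sigma$.

We use the Weyl-Papapetrou gauge~\cite{exact}, in which the Weyl coordinates $\rho=\sqrt{\Delta(1-y^2)}$ and $\zeta=zy$ are unperturbed. Then
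\begin{equation}\label{eq:gamma}
\gamma=\ee^{2\delta\nu}\left[\Delta-a^2(1-y^2)\right]\left(\frac{\dd z^2}{\Delta}+\frac{\dd y^2}{1-y^2}\right)+\rho^2\dd\phi^2,
\end{equation}
and regularity requires $\delta\nu=0$ on the axis. The additive constant in $\zeta$ is chosen so that the transformation to this gauge vanishes at infinity. On the background, an axisymmetric function $W$ satisfies $KD^2W=\hat LW$ and $K\,DZ\cdot DW=\mathcal DW$, where
\begin{equation}
\hat L=\partial_z\Delta\,\partial_z+\partial_y(1-y^2)\partial_y,\qquad \mathcal D=\Delta\,\partial_z-\ii a(1-y^2)\partial_y.
\end{equation}

In particular, $DZ\cdot DZ=1$ on the background. The perturbation of this quantity,
\begin{equation}\label{eq:eps}
\varepsilon\equiv\delta(DZ\cdot DZ)=\frac{2\,\mathcal D\,\delta Z}{K}-2\,\delta\nu,
\end{equation}
is therefore gauge invariant, as is $\psi$. This variable is suggested by the characterizations of the Kerr metric by Simon and Mars~\cite{mars}. In Appendix~\ref{app:eps} we show that $\varepsilon$ and $\psi$ are smooth across the ergosurface $K=0$, and that $\varepsilon$ obeys the same equation as $\psi$:
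\begin{equation}\label{eq:master}
K\hat LW=2\bar Z\,\mathcal DW,\qquad W=\psi,\ \varepsilon.
\end{equation}

Equation~\eqref{eq:master} reduces to Laplace's equation. Denoting partial derivatives by subscripts $z$ and $y$, define
\begin{equation}\label{eq:h}
h=\frac{\hat LW}{2\bar Z}=\frac{\mathcal DW}{K},\qquad s=\frac{\ii aW_z+W_y}{K}.
\end{equation}
Then $W_z=h+\ii a(1-y^2)s$ and $W_y=\Delta s-\ii ah$. Let $I_1=h_y-(\Delta s)_z$ and $I_2=h_z+\big((1-y^2)s\big)_y$. The equations $W_{zy}=W_{yz}$ and $\hat LW=2\bar Zh$ become
\begin{equation}
I_1+\ii aI_2=0,\qquad \Delta I_2-\ii a(1-y^2)I_1=0.
\end{equation}
This system has determinant $K$, so $I_1=I_2=0$ away from the ergosurface. Eliminating $s$ gives
\begin{equation}\label{eq:laplace}
\hat Lh=0.
\end{equation}
The first expression for $h$ in Eq.~\eqref{eq:h} is smooth for all $r>r_+$, so Eq.~\eqref{eq:laplace} holds throughout the exterior. We write $h^{(\psi)}$ and $h^{(\varepsilon)}$ for the two harmonic functions. On the axis $\mathcal D/K=\partial_z$ and $\delta\nu=0$. Hence
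\begin{equation}\label{eq:axisode}
h^{(\psi)}=\partial_z\psi,\qquad h^{(\varepsilon)}=2\,\partial_z^2\,\delta Z\qquad(y=1).
\end{equation}

To return to the original potentials, define the background functions
\begin{equation}\label{eq:NB}
N=r-\ii ay,\qquad B=MN-Q^2,\qquad\text{for which}\qquad |N|^2=\Sigma,\qquad |B|^2-Q^2K=b^2\Sigma.
\end{equation}
Linearizing Eq.~\eqref{eq:variables} gives
\begin{equation}\label{eq:back}
\delta\mathcal E=\frac{2(M\delta Z-QZ\psi)}{N^2},\qquad
\delta\Phi=\frac{B\psi-Q\,\delta Z}{N^2},\qquad
\delta\mathcal E+2\bar\Phi\,\delta\Phi=\frac{2(\bar B\,\delta Z-QK\psi)}{N^2\bar N}.
\end{equation}

\subsection{Low-frequency regime of the up-modes}
\label{sec:low}

The Hawking quanta occupy the up-modes, which emerge from the past horizon $\mathscr H^-$ and contain no wave incoming from past null infinity. Choose a gauge in which $\mathscr H^-$ and its generators are unperturbed and $\delta A$ has no component along the generators. The free data are then the components $\delta A_A$ and $\delta g_{AB}$ tangent to a cross section. The latter is trace-free by the linearized Raychaudhuri equation. We take these data to be $\ee^{-\ii\omega u}$ times real, smooth, axisymmetric profiles, where $u=t-r_*$ and $r_*\approx(2\kappa)^{-1}\ln(r-r_+)$ is the tortoise coordinate. In an orthonormal frame we combine the profiles into two complex functions of $y$,
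\begin{equation}\label{eq:S}
S_1=\delta A_{\hat\phi}+\ii\,\delta A_{\hat\theta},\qquad S_2=\tfrac12\big(\delta g_{\hat\phi\hat\phi}+\ii\,\delta g_{\hat\theta\hat\phi}\big).
\end{equation}
Smoothness at the poles means that $S_1/\sqrt{1-y^2}$ and $S_2/(1-y^2)$ are smooth on $[-1,1]$.

We take the limit $\omega\to0$ by the matching procedure of Refs.~\cite{hms,chm,bhc}. In this limit the wave is totally reflected, and near the horizon the factor $\ee^{-\ii\omega u}$ is replaced by
\begin{equation}
\ee^{-\ii\omega t}\big(\ee^{\ii\omega r_*}-\ee^{-\ii\omega r_*}\big)+O(\omega)\approx\frac{\ii\omega}{\kappa}\big(\ln(r-r_+)+O(1)\big).
\end{equation}
To leading order the mode is therefore $\ii\omega/\kappa$ times a real stationary perturbation, which we call the zero-energy solution. The matching gives it the following boundary conditions.

\emph{At infinity.} Only decaying multipoles occur for $r_+\ll r\ll1/\omega$, since there is no incoming wave. The total mass, charges and angular momentum are conserved, and the mass dipole is at most linear in time. None of them can oscillate as $\ee^{-\ii\omega t}$, so their perturbations vanish. The lowest multipoles are thus the electromagnetic dipoles and the gravitational quadrupoles. In Cartesian components $\delta A_\mu=O(r^{-2})$ and $\delta g_{\mu\nu}=O(r^{-3})$, and hence
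\begin{equation}\label{eq:infinity}
\delta\Phi=O(r^{-2}),\qquad \delta\mathcal E=O(r^{-3}),
\end{equation}
with the corresponding falloff of derivatives.

\emph{At the horizon.} The perturbed Ernst potentials of the Killing vectors have the form $W_1\ln(r-r_+)+W_0$, with $W_0$ and $W_1$ smooth up to $r=r_+$ for $|y|<1$. For the gauge-invariant scalars $\psi$ and $\varepsilon$ this form extends to the poles. For a first-order scalar $W$ and a one-form $\mathsf V$ we write
\begin{equation}
[W]=\lim_{r\to r_+}(r-r_+)\,\partial_rW,\qquad [\mathsf V]=\lim_{r\to r_+}(r-r_+)\,\delta\mathsf V(\partial_r).
\end{equation}
The coefficients of the logarithms are fixed by the data~\eqref{eq:S}. With $X=g_{\phi\phi}$,
\begin{equation}\label{eq:match}
[\mathsf P_\phi]=\sqrt X\,S_1,\qquad[\mathsf G_\phi]=2X\,S_2,
\end{equation}
up to signs and complex conjugations that depend on the orientation and will not matter (see Appendix~\ref{app:horizon}).

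As in Refs.~\cite{hms,chm,bhc}, we do not give an error estimate for this matching. The boundary value problem it leads to is solved below without approximation.

In Appendices~\ref{app:horizon} and~\ref{app:static} we translate Eq.~\eqref{eq:match} into boundary conditions for the harmonic functions:
\begin{equation}\label{eq:hlog}
[h^{(\psi)}]=-\frac1b\frac{\dd}{\dd y}\Big(\sqrt{1-y^2}\,p_1\Big),\qquad
[h^{(\varepsilon)}]=-\frac2b\frac{\dd^2}{\dd y^2}\Big((1-y^2)\,p_2\Big).
\end{equation}
Here $(p_1,p_2)$ is obtained from $(S_1,S_2)$ at each $y$ by a real-linear isometry,
\begin{equation}\label{eq:isometry}
|p_1|^2+|p_2|^2=|S_1|^2+|S_2|^2,
\end{equation}
and $p_1/\sqrt{1-y^2}$ and $p_2/(1-y^2)$ are smooth on $[-1,1]$.

Equations~\eqref{eq:back} and~\eqref{eq:infinity} give $b^2\psi=N(M\delta\Phi+\tfrac12Q\,\delta\mathcal E)$ and
\begin{equation}\label{eq:recoil}
\psi=O(r^{-1}),\qquad \delta Z=\frac QM\,Z\psi+O(r^{-1}).
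\end{equation}
Thus $\varepsilon$, $h^{(\psi)}$ and $h^{(\varepsilon)}$ vanish at infinity. Let $x=z/\sigma$, and expand either function $h$ in the Legendre polynomials $P_\ell(y)$. By Eq.~\eqref{eq:laplace} each coefficient is a decaying solution of Legendre's equation, and so is a multiple of the Legendre function of the second kind, $Q_\ell(x)$. The multiple is fixed by $[h]$, because $Q_\ell(x)\approx-\frac12\ln(x-1)$ near $x=1$. Heine's formula, $\sum_\ell(2\ell+1)Q_\ell(x)P_\ell(y)=(x-y)^{-1}$~\cite{nist}, then gives the value on the axis:
\begin{equation}
h\big|_{y=1}=-\int_{-1}^1\frac{[h](y)}{x-y}\,\dd y.
\end{equation}

We insert Eq.~\eqref{eq:hlog} and integrate by parts in $y$. The boundary terms vanish because of the behavior of $p_1$ and $p_2$ at the poles. We then integrate Eq.~\eqref{eq:axisode} in $z$, fixing the constants by Eq.~\eqref{eq:recoil}. The zero-energy solution on the axis is
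\begin{align}
\psi&=\frac\sigma b\int_{-1}^1\frac{\sqrt{1-y^2}\,p_1(y)}{x-y}\,\dd y,\label{eq:psiaxis}\\
\delta Z&=\frac{\sigma^2}{b}\int_{-1}^1\left(\frac{(1-y^2)\,p_2(y)}{x-y}+\frac QM\sqrt{1-y^2}\,p_1(y)\right)\dd y.\label{eq:Zaxis}
\end{align}
The last term is independent of $z$. Since $Z=z-\ii a$ on the axis, it represents a shift of the position and spin of the hole. This shift keeps the total mass dipole and angular momentum unchanged when an electromagnetic dipole is excited.

\subsection{Quantization of the perturbations}

The action is $(16\pi)^{-1}\int(R-F_{\mu\nu}F^{\mu\nu})\sqrt{-g}\,\dd^4x$. In the horizon gauge above, its symplectic form on $\mathscr H^-$ is that of canonically normalized scalar fields given by the components of $\delta A_A/\sqrt{4\pi}$ and $\delta g_{AB}/\sqrt{32\pi}$~\cite{hw,dsw}. There is no cross term, since the background $F_{uA}$ vanishes there. The normalized up-modes therefore have the data $(4\pi\omega)^{-1/2}\ee^{-\ii\omega u}$ times a complete orthogonal set of real profiles, labeled by $n$, with
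\begin{equation}
\int\left(\frac{\delta A_A\,\delta A^A}{4\pi}+\frac{\delta g_{AB}\,\delta g^{AB}}{32\pi}\right)\dd A=\frac1{4\pi}\int\big(|S_1|^2+|S_2|^2\big)\dd A=1.
\end{equation}
The area element is $\dd A=(\sigma/\kappa)\,\dd y\,\dd\phi$. By Eq.~\eqref{eq:isometry}, the corresponding pairs $(p_1^{(n)},p_2^{(n)})$ form an orthogonal basis of $L^2([-1,1];\mathbb C^2)$, regarded as a real Hilbert space, with
\begin{equation}\label{eq:norm}
\int_{-1}^1\big(|p_1^{(n)}|^2+|p_2^{(n)}|^2\big)\dd y=\frac{2\kappa}{\sigma}.
\end{equation}
At low frequency the $n$th normalized mode is $\ii\kappa^{-1}\sqrt{\omega/4\pi}$ times the $n$th zero-energy solution.

These modes carry neither charge nor axial angular momentum. Their mean occupation number in the Unruh state~\cite{hawking,unruh} is thus
\begin{equation}
\bar n(\omega)=\frac{1}{\ee^{2\pi\omega/\kappa}-1}\approx\frac{\kappa}{2\pi\omega}.
\end{equation}

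\section{Interaction of Hawking radiation with the source}
\label{sec:rate}

\subsection{One-particle transition amplitudes}

The interaction is the first variation of the action~\eqref{eq:action},
\begin{equation}
S_{\rm int}=\int\left(\tfrac12T^{\mu\nu}\delta g_{\mu\nu}+j^\mu\delta A_\mu\right)\sqrt{-g}\,\dd^4x.
\end{equation}
The source is conserved, so we may evaluate it in the gauge~\eqref{eq:gamma}. There $g^{(2)}=-\ee^{2\delta\nu}=-1$ on the axis, and the string term is absent, as it is in Ref.~\cite{bhc}. For a zero-energy solution we obtain $S_{\rm int}=\int\mathcal I\,\dd t$, with
\begin{equation}
\mathcal I=-\frac{m_0}{2\sqrt{f_0}}\re(\delta\mathcal E+2\bar\Phi\,\delta\Phi)-e\re\delta\Phi=-\re(\alpha\,\delta Z+\beta\,\psi),
\end{equation}
evaluated at the particle. By Eq.~\eqref{eq:back} the two couplings are
\begin{equation}\label{eq:couplings}
\alpha=\frac1{N_0^2}\left(\frac{m_0N_0\bar B_0}{\sqrt{\Delta_0\Sigma_0}}-eQ\right),\qquad
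\beta=\frac1{N_0^2}\left(eB_0-m_0QN_0\sqrt{\frac{\Delta_0}{\Sigma_0}}\right),
\end{equation}
where $N_0=r_0-\ii a$ and $B_0=MN_0-Q^2$. From Eqs.~\eqref{eq:tension} and~\eqref{eq:NB},
\begin{equation}\label{eq:identities}
\re\alpha=\mu,\qquad|\beta|^2-\Delta_0|\alpha|^2=\frac{b^2(e^2-m_0^2)}{\Sigma_0}.
\end{equation}

Substituting Eqs.~\eqref{eq:psiaxis} and~\eqref{eq:Zaxis}, we find $\mathcal I=-\re\int_{-1}^1(g_1p_1+g_2p_2)\,\dd y$, where
\begin{equation}\label{eq:g}
g_1=\frac\sigma b\sqrt{1-y^2}\left(\frac{\beta}{x_0-y}+\frac{\sigma Q\alpha}{M}\right),\qquad
g_2=\frac{\sigma^2\alpha}{b}\,\frac{1-y^2}{x_0-y},\qquad x_0=\frac{r_0-M}{\sigma}.
\end{equation}
The amplitude for absorbing a quantum from the $n$th mode is
\begin{equation}
\mathcal A_n(\omega)=2\pi\delta(\omega)\,\frac{\ii}{\kappa}\sqrt{\frac{\omega}{4\pi}}\;\mathcal I_n,
\end{equation}
and the emission amplitude is its complex conjugate.

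\subsection{Response rate in the Unruh state}

Spontaneous emission into the up-modes vanishes because of the factor $\sqrt\omega$. The response rate is the sum of the absorption and induced emission probabilities per unit proper time of the particle,
\begin{equation}
\mathcal R=\frac1{T_0}\sum_n\int_0^\infty2\bar n(\omega)\,|\mathcal A_n(\omega)|^2\,\dd\omega=\frac{1}{4\pi\kappa\sqrt{f_0}}\sum_n\mathcal I_n^2.
\end{equation}
Here $T_0$ is the total proper time. We have used $|2\pi\delta(\omega)|^2=2\pi\delta(\omega)T_0/\sqrt{f_0}$ and $\int_0^\infty\delta(\omega)\dd\omega=\frac12$, which is equivalent to the prescription of Ref.~\cite{bhc}. Parseval's identity and Eq.~\eqref{eq:norm} now give
\begin{equation}\label{eq:integral}
\mathcal R=\frac{1}{2\pi\sigma\sqrt{f_0}}\int_{-1}^1\big(|g_1|^2+|g_2|^2\big)\dd y.
\end{equation}

The integrals follow from Neumann's formula, $\int_{-1}^1P_\ell(y)(x-y)^{-1}\dd y=2Q_\ell(x)$, and an integration by parts:
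\begin{align}
\int_{-1}^1\frac{1-y^2}{x-y}\,\dd y&=\tfrac43\big(Q_0(x)-Q_2(x)\big),\\
\int_{-1}^1\frac{1-y^2}{(x-y)^2}\,\dd y&=\int_{-1}^1\frac{2y}{x-y}\,\dd y=4Q_1(x),\\
\int_{-1}^1\frac{(1-y^2)^2}{(x-y)^2}\,\dd y&=\int_{-1}^1\frac{4y(1-y^2)}{x-y}\,\dd y=\tfrac{16}5\big(Q_1(x)-Q_3(x)\big).
\end{align}
We arrive at our main result:
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
\mathcal R=\frac{2\sigma}{\pi(M^2-Q^2)\sqrt{f_0}}\bigg\{&\frac45\,\sigma^2|\alpha|^2\big(Q_1(x_0)-Q_3(x_0)\big)+|\beta|^2Q_1(x_0)\\
&+\frac{2\sigma Q}{3M}\re(\bar\alpha\beta)\big(Q_0(x_0)-Q_2(x_0)\big)+\frac{\sigma^2Q^2}{3M^2}|\alpha|^2\bigg\},
\end{aligned}}
\end{equation}
with $\alpha$ and $\beta$ given by Eq.~\eqref{eq:couplings}. It applies for all $a^2+Q^2<M^2$ and $r_0>r_+$, and it is finite throughout this range.

By Eq.~\eqref{eq:integral}, $\mathcal R=0$ only if $\alpha=\beta=0$. The linear map $(m_0,e)\mapsto(\alpha,\beta)$ has determinant $b^2/(N_0^3\sqrt{f_0})\neq0$. Hence no choice of charge-to-mass ratio or position decouples the particle from the Hawking radiation.

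\subsection{Special cases and limits}

\emph{Kerr black hole.} For $Q=0$ we have $b=M$, $|\alpha|^2=m_0^2M^2/(\Delta_0\Sigma_0)$ and $|\beta|^2=e^2M^2/\Sigma_0$. The recurrence relation $Q_1(x)-Q_3(x)=-\frac56(x^2-1)Q_2'(x)$ gives
\begin{equation}\label{eq:kerr}
\mathcal R=\frac{2\sqrt{M^2-a^2}}{\pi\sqrt{\Delta_0(r_0^2+a^2)}}\left(e^2Q_1(x_0)-\frac23\,m_0^2\,Q_2'(x_0)\right).
\end{equation}
For $a=0$ the prefactor is $2\varrho/\pi$. The mass term is then $-(4/3\pi)m_0^2\varrho\,Q_2'(r_0/M-1)$, which is the result of Ref.~\cite{bhc}. The charge term is the result of Ref.~\cite{chm}, where the rationalized charge $\sqrt{4\pi}\,e$ is used.

\emph{A particle without a string.} For $a=0$ the couplings are real and $\alpha=\mu$. The tension vanishes where $m_0(Mr_0-Q^2)=eQ\sqrt{\Delta_0}$, which is Bonnor's equilibrium condition~\cite{bonnor}. The source is then a single point particle, and Eq.~\eqref{eq:identities} gives
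\begin{equation}
\mathcal R=\frac{2\sigma\,(e^2-m_0^2)}{\pi r_0\sqrt{\Delta_0}}\,Q_1(x_0).
\end{equation}
The same identity shows that $|e|>m_0$ at such an equilibrium.

\emph{Near the horizon.} Let $r_0\to r_+$ with $m_0\neq0$. Then $Q_1(x_0)-Q_3(x_0)\to\frac56$ and $\beta$ stays bounded, while $|\alpha|^2\approx m_0^2b^2/(f_0\Sigma_0^2)$ and $\varrho\approx\kappa/\sqrt{f_0}$. Therefore
\begin{equation}
\mathcal R\approx\frac{m_0^2\varrho^3A_H}{6\pi^2}\left(2+\frac{Q^2}{M^2}\right).
\end{equation}
The Rindler rate with transverse momenta restricted to $k_\perp\geq k_\perp^0$ is $4m_0^2\varrho^3/[\pi(k_\perp^0)^2]$ at leading order~\cite{bhc}. The two agree if
\begin{equation}
(k_\perp^0)^2=\frac{24\pi}{A_H\,(2+Q^2/M^2)}.
\end{equation}
This generalizes the cutoff $\sqrt3/r_+$ of Ref.~\cite{bhc}. The spin enters only through the area. The term $Q^2/M^2$ comes from the constant shift in Eq.~\eqref{eq:Zaxis}.

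\emph{Near extremality.} Expanding Eq.~\eqref{eq:g} for $\sigma\to0$ at fixed $r_0$ gives
\begin{equation}
\mathcal R\approx\frac{2\sigma^3}{3\pi M^2\Delta_0\Sigma_0^2\sqrt{f_0}}\left|\,e\,(ar_0-\ii M^2)+m_0Q\,(a+\ii M)\frac{N_0}{\sqrt{\Sigma_0}}\right|^2.
\end{equation}
For $a\neq0$ only $g_1$ contributes at this order. For $a=0$ one has $b=\sigma$, but the leading term of $g_1$ cancels, and its next term combines with $g_2$ to give the same formula. The rate thus vanishes at least as fast as $\kappa^3$, for masses as well as charges. For photons on a Kerr background this suppression is the Meissner effect found in Ref.~\cite{gw}.

\emph{Far from the hole.} For $r_0\to\infty$, Eq.~\eqref{eq:integral} gives
\begin{align}
\mathcal R&\approx\frac{2\sigma^3e^2}{3\pi r_0^4}\left(1-\frac{Q^2}{M^2}\right)&&(e\neq0),\label{eq:far1}\\
\mathcal R&\approx\frac{2\sigma^3m_0^2}{3\pi b^2r_0^6}\left\{\frac{\sigma^2}{5}(4M^2+Q^2)+Q^2\left(a^2+\frac{b^4}{M^2}\right)\right\}&&(e=0).\label{eq:far2}
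\end{align}
The factor $1-Q^2/M^2$ is absent when the Maxwell field is treated as a test field, as in Ref.~\cite{li}. For $a=0$ it changes the low-temperature behavior of the dipole term from $\kappa^3$ to $\kappa^5$, which is the semiclassical scaling found in Ref.~\cite{bt}.

These limits provide an independent test of Sec.~\ref{sec:low}. Let $\Gamma_1$ and $\Gamma_2$ be the absorption probabilities of the axisymmetric dipole photon and quadrupole graviton. A distant particle samples only the lowest outgoing multipole to which it couples. The rate~\eqref{eq:far1} must therefore equal $c_1\kappa e^2r_0^{-4}\lim_{\omega\to0}\Gamma_1/\omega^4$. Likewise, the rate~\eqref{eq:far2} must equal $c_2\kappa m_0^2r_0^{-6}\lim_{\omega\to0}\Gamma_2/\omega^6$ when its last term is negligible, that is, for $Q=0$ or for $a=0$ and $\sigma\ll M$. The constants do not depend on the hole, and the Schwarzschild case fixes $c_1=3/(8\pi)$ and $c_2=15/(8\pi)$.

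For a Kerr black hole our formulas then require
\begin{equation}
\Gamma_1\approx\frac{4A_H\sigma^2\omega^4}{9\pi},\qquad\Gamma_2\approx\frac{16A_H\sigma^4\omega^6}{225\pi},
\end{equation}
which are Page's results~\cite{page}. For a near-extremal Reissner-Nordstr\"om black hole, with $\sigma\approx\kappa M^2$, they require $\Gamma_1\approx\frac{16}{9}M^8\kappa^4\omega^4$ and $\Gamma_2\approx\frac{16}{45}M^8\kappa^2\omega^6$. These are the $\omega\ll\kappa$ limits of
\begin{equation}
\Gamma_1=\tfrac49M^8\omega^4(\omega^2+\kappa^2)(\omega^2+4\kappa^2),\qquad\Gamma_2=\tfrac{16}{45}M^8\omega^6(\omega^2+\kappa^2),
\end{equation}
which were obtained from the coupled wave equations in Ref.~\cite[Appendix~A]{bipu}. This last comparison tests both the mixing and the constant shift in Eq.~\eqref{eq:Zaxis}.

\section{Final remarks}
\label{sec:remarks}

We have found in closed form the response rate of a charged point mass on the axis of any subextremal Kerr-Newman black hole to the photons and gravitons of its Hawking radiation. Two facts make this possible. The gauge-invariant stationary perturbations $\psi$ and $\varepsilon$ obey the same equation, and that equation reduces to Laplace's equation. The sum over multipoles performed in Ref.~\cite{bhc} is thereby replaced by one integral over the horizon.

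The functions $g_1$ and $g_2$ are linear in the source. Equation~\eqref{eq:integral} therefore also gives the rate for several particles on the same half of the axis, once their functions are added.

We have calculated only the processes induced by the Hawking quanta. If $Q\mu\neq0$, the source exerts a net force on a charged hole. One then expects ordinary bremsstrahlung even in the vacuum, and a coupling to incoming photons through the motion of the hole. We therefore do not claim that the equality of the Unruh and Hartle-Hawking rates found in Ref.~\cite{bhc} extends to charged holes. Our treatment is also semiclassical, and it does not cover the very low temperatures at which quantum fluctuations of the near-horizon geometry are large~\cite{bipu,bt}.

\appendix

\section{Derivation of Eq.~\eqref{eq:master}}
\label{app:eps}

For $W=\psi$, Eq.~\eqref{eq:master} is Eq.~\eqref{eq:psi}. For $W=\varepsilon$, put $\Lambda=DZ\cdot DZ=1+\varepsilon$ and $Z_{ij}=D_iD_jZ$, and use Bochner's identity,
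\begin{equation}\label{eq:bochner}
\tfrac12D^2\Lambda=Z_{ij}Z^{ij}+DZ\cdot D(D^2Z)+R_{ij}D^iZD^jZ.
\end{equation}
From Eq.~\eqref{eq:Z} we have $D^2Z=2\bar Z\Lambda/K$, and
\begin{align}
DZ\cdot D(D^2Z)&=\frac{2\bar Z}{K}DZ\cdot D\Lambda-\frac{2\bar Z^2\Lambda^2}{K^2}-\frac{2b^2\Lambda}{K^2}DZ\cdot D\bar Z,\\
R_{ij}D^iZD^jZ&=\frac{2b^2\Lambda}{K^2}DZ\cdot D\bar Z.
\end{align}

To evaluate the remaining term, take a complex orthonormal frame with $e_1=DZ/\sqrt\Lambda$, with $e_2$ in the meridional plane, and with $e_3=\rho^{-1}\partial_\phi$. Then $Z_{13}=Z_{23}=0$. Since $Z_{ij}D^jZ=\frac12D_i\Lambda$, the components $Z_{11}=DZ\cdot D\Lambda/(2\Lambda)$ and $Z_{12}$ are of first order. On the background
\begin{equation}
Z_{33}=\frac{\mathcal D\ln\rho}{K}=\frac{\bar Z}{K}=\tfrac12D^2Z,
\end{equation}
so $Z_{22}-Z_{33}$ is also of first order. Up to terms of second order, therefore,
\begin{equation}
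Z_{ij}Z^{ij}=\tfrac12(D^2Z-Z_{11})^2=\frac{2\bar Z^2\Lambda^2}{K^2}-\frac{\bar Z}{K}DZ\cdot D\Lambda.
\end{equation}
Adding the three terms in Eq.~\eqref{eq:bochner} gives $KD^2\varepsilon=2\bar Z\,DZ\cdot D\varepsilon$, as claimed.

It remains to check smoothness at the ergosurface. The one-forms~\eqref{eq:forms} are smooth in the exterior, and so are $\mathcal E$ and $\Phi$. Near their background values, $Z$ and $\psi$ are holomorphic functions of $\mathcal E$ and $\Phi$, so they are smooth too. Moreover, $\dd Z$ is a smooth linear combination of $\mathsf P_t$ and $\mathsf G_t$. Thus $\dd Z=\iota_{\partial_t}H$ for a smooth self-dual two-form $H$. Self-duality implies $H_{\mu\lambda}H_\nu{}^\lambda=\frac14g_{\mu\nu}H_{\alpha\beta}H^{\alpha\beta}$. Hence
\begin{equation}
\Lambda=f^{-1}g^{\mu\nu}\partial_\mu Z\,\partial_\nu Z=-\tfrac14H_{\alpha\beta}H^{\alpha\beta},
\end{equation}
which is smooth at $f=0$.

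\section{Matching at the horizon}
\label{app:horizon}

We first explain Eq.~\eqref{eq:match}. Let $k=\partial_u$ be the generator of $\mathscr H^-$, and consider a real axisymmetric perturbation in the horizon gauge. Up to signs, the real and imaginary parts of $\mathsf P_\phi(k)$ are $\sqrt X\,\partial_u\delta A_{\hat\phi}$ and $\sqrt X\,\partial_u\delta A_{\hat\theta}$. Those of $\mathsf G_\phi(k)$ are $\partial_uX=X\partial_u\delta g_{\hat\phi\hat\phi}$ and the twist $X\partial_u\delta g_{\hat\theta\hat\phi}$. All four vanish on the background. For the mode with data $\ee^{-\ii\omega u}$, the derivative $\partial_u$ gives a factor $-\ii\omega$. In the Weyl-Papapetrou gauge the generators stay at fixed $\theta$, and $k$ acts on stationary axisymmetric potentials as $-\kappa(r-r_+)\partial_r$. Comparing the mode with $\ii\omega/\kappa$ times the zero-energy solution gives Eq.~\eqref{eq:match}.

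Now let $a\neq0$. Write the $(t,\phi)$ part of the perturbed metric as $-\lambda\,\dd t^2+X(\dd\phi-w\,\dd t)^2$, where $\lambda=\rho^2/X$. Let $\star$ be the Hodge operator of the meridional plane. The real part of $\mathsf G_\xi$ is $-\dd(\xi_\mu\xi^\mu)$, and its imaginary part is $\pm\rho^{-1}{\star}(\xi_t\,\dd\xi_\phi-\xi_\phi\,\dd\xi_t)$. Together with the self-duality of $F+\ii\,{*F}$, this gives
\begin{align}
\mathsf P_t+w\,\mathsf P_\phi&=\pm\ii\,\frac{\rho}{X}\,{\star}\mathsf P_\phi,\qquad\qquad \operatorname{Im}\mathsf G_\phi=\pm\frac{X^2}{\rho}\,{\star}\dd w,\label{eq:dual}\\
\mathsf G_t-w^2\mathsf G_\phi&=-2Xw\,\dd w+\dd\lambda\pm\frac{\ii}{\rho}\,{\star}\big(\lambda\,\dd(Xw)-Xw\,\dd\lambda\big).
\end{align}
Contract these equations with $(r-r_+)\partial_r$ at fixed $|y|<1$. The second relation in Eq.~\eqref{eq:dual}, solved for $\dd w$, gives $(r-r_+)\partial_rw=O(\rho^2\ln\rho)$. The right-hand sides of the other two relations are then $O(\rho^2\ln\rho)$. On the background horizon $w=\Omega$ and $f=-\Omega^2X$. Hence
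\begin{equation}\label{eq:tphi}
[\mathsf P_t]=-\Omega[\mathsf P_\phi],\qquad[\mathsf G_t]=\Omega^2[\mathsf G_\phi].
\end{equation}

Using Eq.~\eqref{eq:match}, and then Eqs.~\eqref{eq:NB} and~\eqref{eq:back}, we obtain on the horizon
\begin{equation}
|S_1|^2+|S_2|^2=\frac{|[\mathsf G_t]|^2}{4f^2}-\frac{|[\mathsf P_t]|^2}{f}=b^2\left(\frac{|[\delta Z]|^2}{K^2}-\frac{|[\psi]|^2}{K}\right).
\end{equation}
There $K=-a^2(1-y^2)$, so Eq.~\eqref{eq:isometry} holds with
\begin{equation}\label{eq:p}
p_1=\frac{-\ii b\,[\psi]}{a\sqrt{1-y^2}},\qquad p_2=\frac{b\,[\delta Z]}{a^2(1-y^2)}.
\end{equation}
To find the behavior at the poles, we invert Eq.~\eqref{eq:back}:
\begin{equation}
b^2[\delta Z]=\tfrac12NB\,[\mathsf G_t]+\frac{N}{\bar N}QK\,[\mathsf P_t],\qquad
b^2[\psi]=\tfrac12NQ\,[\mathsf G_t]+\frac{N}{\bar N}\bar B\,[\mathsf P_t].
\end{equation}
By Eqs.~\eqref{eq:match} and~\eqref{eq:tphi}, $[\mathsf P_t]/(1-y^2)$ and $[\mathsf G_t]/(1-y^2)^2$ are smooth. Thus $p_1/\sqrt{1-y^2}$ and $p_2/(1-y^2)$ are smooth.

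Next we show that $\delta\nu$ has no logarithm. If $\gamma=\pm\ee^{2\nu}(\dd\rho^2+\dd\zeta^2)+\rho^2\dd\phi^2$, the combination $R_{\rho\rho}-R_{\zeta\zeta}$ in Eq.~\eqref{eq:Z} gives
\begin{equation}
\partial_\rho\nu=\frac{b^2\rho}{K^2}\big(|\partial_\rho Z|^2-|\partial_\zeta Z|^2\big).
\end{equation}
Near the horizon, with $|y|<1$, the background has $K\neq0$ and $\partial_\rho Z=O(\rho)$. Hence $\partial_\rho\delta\nu=O(\rho\ln\rho)$ and $[\delta\nu]=0$.

Finally, any $W$ of the logarithmic form satisfies $[\mathcal DW/K]=(\ii/a)\,\dd[W]/\dd y$. Applying this to Eqs.~\eqref{eq:eps} and~\eqref{eq:h} gives
\begin{equation}
[h^{(\psi)}]=\frac{\ii}{a}\frac{\dd[\psi]}{\dd y},\qquad[h^{(\varepsilon)}]=-\frac{2}{a^2}\frac{\dd^2[\delta Z]}{\dd y^2}.
\end{equation}
With the definitions~\eqref{eq:p}, this is Eq.~\eqref{eq:hlog}.

\section{The nonrotating case}
\label{app:static}

The argument after Eq.~\eqref{eq:tphi} divides by $a$, so we derive Eq.~\eqref{eq:hlog} separately for $a=0$. In this case $b=\sigma$ and $K=\Delta$. The background and the source are invariant under $\phi\to-\phi$, so only even perturbations contribute to the rate. These have the data $\delta A_{\hat\theta}$ and $\delta g_{\hat\phi\hat\phi}$, and real $\psi$ and $\delta Z$. We show that they correspond to real $p_1$ and $p_2$. This suffices for Eq.~\eqref{eq:integral}, because $g_1$ and $g_2$ are real.

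Equation~\eqref{eq:master} becomes $\Delta W_{zz}+\big((1-y^2)W_y\big)_y=0$, and $h=W_z$. The most singular term at the horizon gives $[W]=0$, and the next gives
\begin{equation}\label{eq:hstatic}
[h]=-\frac1{2\sigma}\big((1-y^2)W_y\big)_y\Big|_{r=r_+}.
\end{equation}

Put $\delta Z=\Delta U/\sigma$. Since $X=\rho^2/f$, Eq.~\eqref{eq:back} gives
\begin{equation}
-\delta\ln X=\delta\ln f=\frac2r\left(\frac{BU}{\sigma}-Q\psi\right).
\end{equation}
On the horizon $B=\sigma r_+$. Thus $U$ has the logarithmic form, and $p_2\equiv[U]$ equals $\pm S_2$ by Eq.~\eqref{eq:match}. Also $\delta\Phi=\sigma\psi/r_+$ on the horizon. The first relation in Eq.~\eqref{eq:dual}, with $w=0$, gives $[\mathsf P_\phi]=\pm\ii X\,\partial_y\delta\Phi/(2\sigma)$. Hence $p_1\equiv\frac12\sqrt{1-y^2}\,\psi_y|_{r=r_+}$ equals $\pm\ii S_1$. This proves Eq.~\eqref{eq:isometry} and, with Eq.~\eqref{eq:hstatic}, the first formula in Eq.~\eqref{eq:hlog}.

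For the second formula we use Eq.~\eqref{eq:eps} and the $zy$-component of the Ricci equation in Eq.~\eqref{eq:Z}:
\begin{equation}
\varepsilon=\frac{4zU+2\Delta U_z}{\sigma}-2\,\delta\nu,\qquad
z\,\delta\nu_y-\frac{y\Delta}{1-y^2}\,\delta\nu_z=2\sigma U_y.
\end{equation}
Since $[\varepsilon]=0$, the first of these gives $[\delta\nu]=2p_2$. Differentiating it in $y$ and eliminating $\delta\nu_y$, we find
\begin{equation}
\varepsilon_y=\frac{4\Delta U_y}{\sigma z}+\frac2\sigma(\Delta U_z)_y-\frac{2y\Delta\,\delta\nu_z}{z(1-y^2)}.
\end{equation}
At the horizon $\Delta U_y\to0$, $\Delta U_z\to2\sigma p_2$ and $\Delta\,\delta\nu_z\to4\sigma p_2$. Therefore $(1-y^2)\varepsilon_y\to4\big((1-y^2)p_2\big)_y$. Substituting this into Eq.~\eqref{eq:hstatic} completes the derivation.

\end{document}
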